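\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\newtheorem{propos}{Proposition}[section]
\newtheorem{lem}[propos]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propos]{Definition}

\numberwithin{equation}{section}

\title[Finite generation of $H_2(\I_3)$: a short proof]{A short proof that the second homology group of the genus three Torelli group is finitely generated}
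\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Torelli group, finite generation, complex of cycles, configuration space, local system, bounded generation}

\begin{document}

\begin{abstract}
We give a short proof of Gaifullin's theorem that the second integral homology group of the genus three Torelli group is finitely generated. As in the original proof, theorems of Tavgen and of Kassabov and Putman reduce the problem to the action of a single symplectic transvection. We show that this action is locally quasi-unipotent. The main computation concerns the configuration space of two points on a surface, with coefficients in a rank one local system. It leads to a coarse estimate for the spectral sequence of the complex of cycles, which a commutator relation in~$\Sp_6(\Z)$ turns into a vanishing statement. No differential beyond~$d^1$ has to be computed.
\end{abstract}

\maketitle

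\section{Introduction}

\subsection{Main result}
For a closed oriented surface~$\Sigma_g$ of genus~$g$, the action of the mapping class group on $H=H_1(\Sigma_g;\Z)$ gives rise to an extension
$$
1\longrightarrow\I_g\longrightarrow\Mod(\Sigma_g)\stackrel{\kappa}{\longrightarrow}\Sp(H)\longrightarrow 1,
$$
whose kernel is the \textit{Torelli group}. It is free of infinite rank for $g=2$ (Mess~\cite{Mes92}) and finitely generated for $g\ge3$ (Johnson~\cite{Joh83}). Finiteness results for its second homology are recent. Minahan and Putman~\cite{MiPu25a} obtained $\dim H_2(\I_g;\Q)<\infty$ for $g\ge5$. Gaifullin proved finite generation over~$\Z$, first for $g\ge4$ in~\cite{Gai26a}, and then, by a much longer argument, for $g=3$ in~\cite{Gai26b}. This paper contains a new proof of the last result.

\begin{thm}[Gaifullin]\label{thm_main}
The second integral homology of\/~$\I_3$ is a finitely generated abelian group.
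\end{thm}

The analogous statement fails in degrees~$3$ and~$4$; see~\cite{Mes92}, \cite{Hai02}.

The proof in~\cite{Gai26b} rests on explicit relations among abelian cycles. They are found by classifying the cells of a complex of arcs and computing differentials~$d^2$ and~$d^3$ in the bar resolution. Two further spectral sequences then control the quotient of~$H_2(\I_3;\Z)$ by the abelian cycles. We use neither these computations nor any other result of~\cite{Gai26a}, \cite{Gai26b}. Beyond standard facts on mapping class groups, our inputs are three published theorems, all of which the original proof also needs: Propositions~\ref{propos_Tavgen}, \ref{propos_KP}, and~\ref{propos_BBM} below.

From now on we write $\Sigma=\Sigma_3$, $\I=\I_3$, and $\bH=H_2(\I;\Z)$. Conjugation makes~$\bH$ an $\Sp(H)$-module.

\subsection{Finite width and local quasi-unipotence}
Let $v\cdot w$ be the intersection form on~$H$, and let $t_x\colon h\mapsto h+(h\cdot x)x$ be the \textit{transvection} along $x\in H$. For $v\cdot w=0$, we put
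$$
t_{v,w}=t_{v+w}t_v^{-1}t_w^{-1}\colon\ h\mapsto h+(h\cdot v)w+(h\cdot w)v.
$$
The three factors commute.

\begin{defin}
Let $g$ be an automorphism of an abelian group~$Q$, and let $\Phi_g$ be the multiplicative set generated by the elements $g^n-1$, $n\ge1$. We call~$g$ \textit{locally quasi-unipotent} if $\Phi_g^{-1}Q=0$, that is, if each element of~$Q$ is killed by $(g^n-1)^d$ for some $n,d\ge1$. When $g=t_x$, the localization~$\Phi_g^{-1}Q$ is denoted by~$Q_{(x)}$.
\end{defin}

\begin{thm}\label{thm_qu}
Every transvection is locally quasi-unipotent on~$\bH$.
\end{thm}

Theorem~\ref{thm_main} is deduced from Theorem~\ref{thm_qu} with the help of two known results.

\begin{propos}[Tavgen~\cite{Tav91}]\label{propos_Tavgen}
There are $x_1,\ldots,x_r\in H$ such that $\Sp(H)=\langle t_{x_1}\rangle\cdots\langle t_{x_r}\rangle$.
\end{propos}

Tavgen shows that each element of~$\Sp_6(\Z)$ is a product of a bounded number of elementary symplectic matrices. These matrices are the powers of~$t_e$ and of~$t_{e,e'}$, where $e$ and~$e'$ are distinct orthogonal vectors of a fixed symplectic basis. Our formulation follows because $t_{e,e'}^n=t_{e+e'}^nt_e^{-n}t_{e'}^{-n}$.

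\begin{propos}[Kassabov--Putman~\cite{KaPu20}]\label{propos_KP}
The $\Z[\Sp(H)]$-module~$\bH$ is finitely generated.
\end{propos}

A posteriori, a single polynomial $(t^n-1)^d$ serves for all transvections and all elements of~$\bH$. An explicit annihilating polynomial is found in~\cite{Gai26b}. Our argument does not need one and does not produce one.

\subsection{Thin modules}
Let $I\subseteq H$ be an isotropic direct summand with basis $a_1,\ldots,a_k$. The transvections along the vectors of~$I$ generate a free abelian group~$U_I$, with basis formed by the~$t_{a_i}$ and the~$t_{a_i,a_j}$, $i<j$. The map $(v,w)\mapsto t_{v,w}$ is bi-additive on~$I$, and
\begin{equation}\label{eq_quadratic}
t_{n_1a_1+\cdots+n_ka_k}=\prod_it_{a_i}^{n_i^2}\prod_{i<j}t_{a_i,a_j}^{n_in_j}.
\end{equation}
If $L$ is a \textit{Lagrangian}, i.e., an isotropic direct summand of rank~$3$, then $U_L\cong\Z^6$ is the pointwise stabilizer of~$L$ in~$\Sp(H)$. We measure modules over such groups by their supports.

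\begin{defin}
Let $A$ be a free abelian group of finite rank. For a prime ideal $\fp\subset\Z[A]$, let $F_{\fp}$ be an algebraic closure of its residue field, and let $\chi_{\fp}\colon A\to F_{\fp}^{\times}$ be the natural homomorphism. We call~$\chi_{\fp}$ a \textit{character of} an $A$-module~$Q$ if $Q_{\fp}\ne0$. The module~$Q$ is \textit{thin} if the image of each of its characters is a group of rank at most~$1$.
\end{defin}

For a primitive class $x\in H$, let $\Gamma_x$ be its stabilizer in~$\Sp(H)$. This group contains~$U_L$ for each Lagrangian $L\ni x$, and $t_x$ is central in it.

\begin{defin}\label{defin_adm}
A $\Gamma_x$-module~$E$ is \textit{admissible} if $E=\bigoplus_LE_L$, where $L$ runs over the Lagrangians containing~$x$, $gE_L=E_{gL}$ for all $g\in\Gamma_x$, and
\begin{itemize}
\item[(i)] each~$E_L$ is a thin $U_L$-module;
\item[(ii)] for each character~$\chi$ of~$E_L$, there is a basis $a_1,a_2,a_3$ of~$L$ with $\chi(t_{a_i})=1$ for $i=1,2,3$.
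\end{itemize}
\end{defin}

The topological content of the paper consists of the next two theorems. The first of them is used to prove the second. Recall that, if $\alpha$ is an oriented non-separating curve with homology class~$a$, then the stabilizer of~$\alpha$ in~$\Mod(\Sigma)$ maps onto~$\Gamma_a$. So $\Gamma_a$ acts on the homology of the stabilizer~$\I_{\alpha}$ of~$\alpha$ in~$\I$.

\begin{thm}\label{thm_curve}
For each $v\in a^{\perp}$, the element~$t_{a,v}$ is locally quasi-unipotent on~$H_2(\I_{\alpha};\Z)$.
\end{thm}

\begin{thm}\label{thm_adm}
For each primitive $x\in H$, there is a $\Gamma_x$-submodule $\bH'\subseteq\bH_{(x)}$ such that $\bH'$ and~$\bH_{(x)}/\bH'$ are admissible.
\end{thm}

Theorem~\ref{thm_adm} only bounds the size of~$\bH_{(x)}$, whereas Theorem~\ref{thm_qu} says that this module is zero. Our main observation is that the bounds for all~$x$ together force vanishing. This is due to the relation
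\begin{equation}\label{eq_Heis}
t_{a,v}\,t_{b,w}\,t_{a,v}^{-1}=t_{b,w}\,t_{a,b}^{\,w\cdot v}\qquad\text{for } a\cdot b=0\text{ and } v,w\in\langle a,b\rangle^{\perp}.
\end{equation}
To check it, note that $t_{a,v}$ fixes~$b$ and takes~$w$ to $w+(w\cdot v)a$. Note also that $t_{a,v}$ and~$t_{b,w}$ fix~$a$ and~$b$, and hence commute with~$t_{a,b}$.

\subsection{Notation and conventions}
Homology is integral unless other coefficients are shown. Curves are simple, closed, essential, and considered up to isotopy. The Dehn twist~$T_{\gamma}$ is normalized by $\kappa(T_{\gamma})=t_{[\gamma]}$. A \textit{multicurve}~$M$ is a union of disjoint, pairwise non-isotopic curves. We write~$G_M$ for the group of mapping classes that preserve each component of~$M$ together with its orientation, and put $\I_M=G_M\cap\I$. The twists about the components of~$M$ generate a central subgroup of~$G_M$. The quotient is the product of the pure mapping class groups of the components of~$\Sigma\setminus M$; see~\cite[Section~3.6]{FaMa12}.

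The span of the classes of the components of~$M$ is denoted by~$\langle M\rangle$. It is an isotropic direct summand of~$H$, and any maximal non-separating submulticurve of~$M$ provides a basis of it.

\subsection{Outline of the paper and related work}
Sections~\ref{section_thin} and~\ref{section_main} are purely algebraic; they reduce Theorems~\ref{thm_main} and~\ref{thm_qu} to Theorem~\ref{thm_adm}. Theorem~\ref{thm_curve} is proved in Sections~\ref{section_conf} and~\ref{section_curve}, and Theorem~\ref{thm_adm} in Sections~\ref{section_cycles} and~\ref{section_end}.

The reduction to transvections through Propositions~\ref{propos_Tavgen} and~\ref{propos_KP} is Gaifullin's~\cite{Gai26a}. From~\cite{Gai26b} we take the idea of following~$t_x$ through the spectral sequence of the complex of cycles, the use of~\eqref{eq_quadratic} to express~$t_x$ through twists that fix a cell, and the argument for Lemma~\ref{lem_BP}. Lemma~\ref{lem_tube} is a qualitative substitute for his relation among the abelian cycles formed by a separating twist and a bounding pair map.

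Minahan and Putman~\cite{MiPu25a}, \cite{MiPu25b} approach curve stabilizers in higher genus through abelian covers of surfaces. Closer to Theorem~\ref{thm_curve} is the work of Luo and Watanabe~\cite{LuWa26} on the first homology of the hyperelliptic Torelli group. They cut along a curve, bound the coinvariants of a point-pushing subgroup over fields of all characteristics, and combine local finiteness with Tavgen's theorem. Testing finite generation by rank one local systems goes back to Dwyer and Fried~\cite{DwFr87}, and was applied to Torelli groups by Dimca and Papadima~\cite{DiPa13}. Lemma~\ref{lem_Heis} is an elementary relative of the Bernstein-type inequalities for quantum tori, cf.~\cite{McPe88}. The representation in Lemma~\ref{lem_sl} is the classical hypergeometric monodromy, cf.~\cite{DeMo86}.

\section{Thin and admissible modules}\label{section_thin}

We begin with some standard commutative algebra.

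\begin{lem}\label{lem_supp}
Let $Q$ be a module over a free abelian group~$A$ of finite rank.

\textnormal{(1)} Each character of a subquotient or of a localization of\/~$Q$ is a character of\/~$Q$. If $Q$ is an extension of two modules, or a sum of submodules, then each character of\/~$Q$ is a character of one of them.

\textnormal{(2)} Let $g\in A$. Each character~$\chi$ of\/~$Q$ such that $\chi(g)$ has infinite order is a character of\/~$\Phi_g^{-1}Q$. If there is no such character, then $g$ is locally quasi-unipotent on~$Q$.

\textnormal{(3)} If $Q\ne0$, then the kernel of some character of\/~$Q$ fixes a nonzero element of\/~$Q$.

\textnormal{(4)} If $Q$ is thin over~$A$, then it is thin over every subgroup $A'\subseteq A$.
\end{lem}

\begin{proof}
Localization is exact and commutes with sums, which gives~(1). The order of~$\chi_{\fp}(g)$ is infinite exactly when $\fp$ is disjoint from~$\Phi_g$, that is, when $\fp$ comes from a prime of~$\Phi_g^{-1}\Z[A]$. This gives~(2). For~(3), take an element whose annihilator is an associated prime of~$Q$.

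For~(4), let $\fq\subset\Z[A']$ be a prime containing the annihilator of some $m\in Q$. The annihilator of~$m$ in the Noetherian ring~$\Z[A]$ contains a product of primes~$\fp_i$ with $Q_{\fp_i}\ne0$. Hence $\fq\supseteq\fp_i\cap\Z[A']$ for some~$i$, and $\chi_{\fq}(A')$ is a quotient of~$\chi_{\fp_i}(A')$.
\end{proof}

\begin{lem}\label{lem_Heis}
Let $a,b,v,w$ be as in~\eqref{eq_Heis}, with $w\cdot v\ne0$; the case $a=b$ is allowed. Put $g=t_{a,v}$, $h=t_{b,w}$, and $z=t_{a,b}$. Suppose that a module~$Q$ over the group $\langle g,h,z\rangle$ is thin over both $\langle g,z\rangle$ and~$\langle h,z\rangle$. Then $z$ is locally quasi-unipotent on~$Q$.
\end{lem}

\begin{proof}
Since $z$ is central, the elements killed by members of~$\Phi_z$ form a submodule. After factoring it out, we may assume that $z^n-1$ is injective for all $n\ne0$, and we must prove that $Q=0$.

Suppose that $Q\ne0$. By thinness and Lemma~\ref{lem_supp}(3), some $m\ne0$ is fixed by an element $g'=g^iz^j$ with $(i,j)\ne(0,0)$. Necessarily $i\ne0$. Put $k=i(w\cdot v)$ and $Q_n=\Z[z^{\pm1}]h^nm$. By~\eqref{eq_Heis}, the element~$g'$ acts on~$Q_n$ as~$z^{kn}$. The sum of the~$Q_n$, $n\in\Z$, is therefore direct. Indeed, given a finite relation $\sum_lq_l=0$ with $q_l\in Q_l$, apply $\prod_{l\ne n}(g'-z^{kl})$ to it. We get $\prod_{l\ne n}(z^{kn}-z^{kl})\,q_n=0$, whence $q_n=0$.

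Now $\bigoplus_nQ_n$ is a nonzero thin $\langle h,z\rangle$-module. As before, it has a nonzero element fixed by some~$h^{i'}z^{j'}$ with $i'\ne0$. This is impossible, since $h^{i'}z^{j'}$ takes each~$Q_n$ to~$Q_{n+i'}$.
\end{proof}

By Lemma~\ref{lem_supp}(1), if $E$ is admissible, then so is~$E_{(x)}$. After localization, admissibility also passes to subquotients. This is why we will not need the higher differentials of the spectral sequence.

\begin{propos}\label{propos_subquot}
Let $E$ be a $\Gamma_x$-module such that $E_{(x)}$ is admissible. Then $Q_{(x)}$ is admissible for every subquotient~$Q$ of~$E$.
\end{propos}

\begin{proof}
Write $E_{(x)}=\bigoplus_LE_L$. In view of Lemma~\ref{lem_supp}(1), it is enough to show that $Q'_{(x)}=\bigoplus_L\bigl(Q'_{(x)}\cap E_L\bigr)$ for every submodule $Q'\subseteq E$. Equivalently, the images~$\bar E_L$ of the~$E_L$ in~$(E/Q')_{(x)}$ should form a direct sum.

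Let $N\subset\Gamma_x$ be generated by all~$t_{x,v}$ with $v\in x^{\perp}$. For $h\in x^{\perp}$, we have $t_{x,v}(h)=h+(h\cdot v)x$. So $N$ preserves every Lagrangian containing~$x$, and hence every~$\bar E_L$. Take distinct Lagrangians $L_0,\ldots,L_k$ containing~$x$, and put
$$
Z_0=0,\qquad Z_i=\bar E_{L_0}\cap\bigl(\bar E_{L_1}+\cdots+\bar E_{L_i}\bigr),\quad i=1,\ldots,k.
$$
The $N$-module $Z_i/Z_{i-1}$ is a subquotient of both~$E_{L_0}$ and~$E_{L_i}$. Choose $v\in L_0$ and $w\in L_i$ with $w\cdot v\ne0$. By Lemma~\ref{lem_supp}, this module is thin over $\langle t_{x,v},t_{x,x}\rangle\subset U_{L_0}$ and over $\langle t_{x,w},t_{x,x}\rangle\subset U_{L_i}$. By Lemma~\ref{lem_Heis}, the element $t_{x,x}=t_x^2$ is locally quasi-unipotent on each $Z_i/Z_{i-1}$, and hence on~$Z_k$. But all $t_x^n-1$ with $n\ge1$ are invertible on~$(E/Q')_{(x)}$. Thus $Z_k=0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm_qu} and~\ref{thm_main}}\label{section_main}

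Throughout this section we assume Theorem~\ref{thm_adm}.

\begin{propos}\label{propos_ab}
Let $a,b$ be a basis of an isotropic direct summand of~$H$, and let $\bH^{a,b}\subseteq\bH$ consist of the classes fixed by both~$t_a$ and~$t_b$. Then $t_{a,b}$ is locally quasi-unipotent on~$\bH^{a,b}$.
\end{propos}

\begin{proof}
The subgroup~$\bH^{a,b}$ is preserved by every element of~$\Sp(H)$ that fixes~$a$ and~$b$. We claim that it is thin over~$U_L$ for every Lagrangian~$L$ containing~$a$ and~$b$.

Let $\chi$ be a character of the $U_L$-module~$\bH^{a,b}$ with infinite image. Choose a nonzero homomorphism $\ell\colon\chi(U_L)\to\Z$. By~\eqref{eq_quadratic}, the function $x\mapsto\ell(\chi(t_x))$ is a nonzero quadratic form on~$L$, so it does not vanish identically outside the plane~$\langle a,b\rangle$. Hence there is a primitive $x\in L\setminus\langle a,b\rangle$ such that $\chi(t_x)$ has infinite order. By Lemma~\ref{lem_supp}(2), $\chi$ is a character of $Q=(\bH^{a,b})_{(x)}\subseteq\bH_{(x)}$.

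In an admissible $\Gamma_x$-module $\bigoplus_{L'}E_{L'}$, any element fixed by~$t_a$ and~$t_b$ lies in~$E_L$. Indeed, $t_a$ permutes the finitely many Lagrangians~$L'$ at which this element has a nonzero component, so $t_a^nL'=L'$ for some $n\ge1$. Then $n(h\cdot a)a\in L'$ for all $h\in L'$. Thus either $a\in L'$ or $a$ is orthogonal to~$L'$, which again means that $a\in L'$. In the same way $b\in L'$. Since also $x\in L'$, we get $L'=L$.

Apply this to the two admissible modules of Theorem~\ref{thm_adm}. We see that $Q\cap\bH'$ and the image of~$Q$ in~$\bH_{(x)}/\bH'$ are thin over~$U_L$. So $Q$ is thin, the image of~$\chi$ has rank~$1$, and the claim is proved.

Finally, choose $v,w\in\langle a,b\rangle^{\perp}$ with $w\cdot v\ne0$. Use the claim for a Lagrangian containing $a,b,v$ and for a Lagrangian containing $a,b,w$. By Lemma~\ref{lem_supp}(4), the module~$\bH^{a,b}$ satisfies the hypotheses of Lemma~\ref{lem_Heis}.
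\end{proof}

We will twice use the following remark. If $g$ and~$h$ commute, and an element~$m$ is killed by members of both~$\Phi_g$ and~$\Phi_h$, then it is killed by a member of~$\Phi_{gh^{\pm1}}$. Indeed, $\bigl((gh^{\pm1})^n-1\bigr)^{2d}$ lies in the ideal generated by $(g^n-1)^d$ and~$(h^n-1)^d$.

\begin{proof}[Proof of Theorem~\ref{thm_qu}]
As $t_{kx}=t_x^{k^2}$, we need only show that $\bH_{(x)}=0$ for primitive~$x$. Otherwise, by Theorem~\ref{thm_adm}, either $\bH'$ or the whole of~$\bH_{(x)}$ is a nonzero admissible module. By Lemma~\ref{lem_supp}(3) and condition~(ii), some nonzero element of~$\bH_{(x)}$ is then fixed by $t_{a_1}$, $t_{a_2}$, $t_{a_3}$, where $a_1,a_2,a_3$ is a basis of a Lagrangian containing~$x$. Multiplying by a suitable member of~$\Phi_{t_x}$, we obtain a class $m\in\bH$ that is fixed by these three transvections and has nonzero image in~$\bH_{(x)}$.

By Proposition~\ref{propos_ab}, the class~$m$ is killed by a member of~$\Phi_g$ for each $g=t_{a_i,a_j}$, $i<j$. By~\eqref{eq_quadratic} and the above remark, it is killed by a member of~$\Phi_{t_x}$. This is a contradiction.
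\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The polynomial $(t^n-1)^d$ has leading and constant coefficients~$\pm1$. Therefore, by Theorem~\ref{thm_qu}, if a subgroup $Q\subseteq\bH$ is finitely generated, then so is the abelian group~$\Z[t_x^{\pm1}]Q$. By Propositions~\ref{propos_Tavgen} and~\ref{propos_KP}, we have
$$
\bH=\Z[t_{x_1}^{\pm1}]\cdots\Z[t_{x_r}^{\pm1}]\,Q
$$
for some finitely generated subgroup~$Q$. It remains to apply the previous observation $r$~times.
\end{proof}

\section{Homology with rank one coefficients}\label{section_conf}

Let $\rho\colon G\to A$ be a surjection onto a free abelian group of finite rank. Shapiro's lemma identifies the $A$-modules $H_*(\ker\rho)$ and~$H_*(G;\Z[A])$. (A change of side conventions replaces characters by their inverses, which is immaterial below.) For a prime $\fp\subset\Z[A]$, we regard $O=\Z[A]_{\fp}$ and $F=F_{\fp}$ as $G$-modules by means of~$\rho$.

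\begin{lem}\label{lem_Nakayama}
Suppose that $G$ has a finite classifying space and $H_0(G;F)=H_1(G;F)=0$. Then $H_0(G;O)=H_1(G;O)=0$, the $O$-module $H_2(G;O)$ is finitely generated, and $H_2(G;O)\otimes_OF=H_2(G;F)$.
\end{lem}

\begin{proof}
The modules $H_q(G;O)$ are computed by a complex of finitely generated free modules over the Noetherian local ring~$O$, so they are finitely generated. If they vanish in all degrees below~$q$, then $H_q(G;O)\otimes_OF=H_q(G;F)$. Apply this for $q=0,1,2$ in turn, using Nakayama's lemma for $q=0,1$.
\end{proof}

Now let $S$ be a connected oriented surface of negative Euler characteristic, either closed or with finitely many punctures. Let $F$ be a field, and let $\CL$ be a nontrivial rank one local system of $F$-vector spaces on~$S$ whose monodromy around each puncture is nontrivial. Denote by $\Conf(S)$ the complement of the diagonal in~$S\times S$, and put
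$$
W(S)=H_1(S;\CL),\qquad V(S)=H_2\bigl(\Conf(S);\CL\boxtimes\CL^{-1}\bigr).
$$
An orientation-preserving diffeomorphism of~$S$ that preserves the monodromy of~$\CL$ lifts to~$\CL$, uniquely up to a scalar. Together with the dual lift, this gives a canonical lift to $\CL\boxtimes\CL^{-1}$. So the diffeomorphism acts projectively on~$W(S)$ and linearly on~$V(S)$. It also acts by conjugation on the space $\fsl(W(S))$ of traceless endomorphisms.

\begin{propos}\label{propos_conf}
The homology of\/ $\Conf(S)$ with coefficients in $\CL\boxtimes\CL^{-1}$ vanishes in degrees~$0$ and~$1$. There is an exact sequence
\begin{equation}\label{eq_Gysin}
H_1(S;F)\stackrel{\tau}{\longrightarrow}V(S)\longrightarrow\fsl(W(S))\longrightarrow0,
\end{equation}
equivariant under the above diffeomorphisms. Here $\tau$ takes a $1$-cycle on the diagonal to the boundary of a small solid tube over it.
\end{propos}

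\begin{proof}
The homology of~$S$ with coefficients in~$\CL^{\pm1}$ is concentrated in degree~$1$. Hence the dimension of $W=W(S)$ is minus the Euler characteristic of~$S$; in particular, $W\ne0$. A circle with nontrivial monodromy has zero homology. So the ends of~$S$ contribute nothing to Poincar\'e duality, and the intersection pairing identifies $H_1(S;\CL^{-1})$ with~$W^*$. By the K\"unneth formula, the homology of~$S\times S$ with coefficients in $\CL\boxtimes\CL^{-1}$ is concentrated in degree~$2$, where it equals $W\otimes W^*=\End W$.

On the diagonal, $\CL\boxtimes\CL^{-1}$ is canonically trivial. The Gysin sequence thus gives the vanishing in degree~$0$, and in higher degrees it reads
$$
H_1(S;F)\stackrel{\tau}{\to}V(S)\to\End W\to H_0(S;F)\to H_1\bigl(\Conf(S);\CL\boxtimes\CL^{-1}\bigr)\to0.
$$
The map $\End W\to H_0(S;F)=F$ is intersection with the diagonal. Up to sign it is the intersection pairing, that is, the trace. It is onto, because $W\ne0$.
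\end{proof}

\section{Stabilizer of a non-separating curve}\label{section_curve}

Let $C$ be a closed surface of genus~$2$ with Torelli group~$\I_2$, and put $A=H_1(C)$. Theorem~\ref{thm_curve} is a consequence of the following statement.

\begin{propos}\label{propos_coinv}
Let $F$ be an algebraically closed field, and let $\CL$ be the local system on~$C$ given by a homomorphism $\chi\colon A\to F^{\times}$ with infinite image. Then the coinvariants of\/~$\I_2$ in~$V(C)$ vanish.
\end{propos}

\begin{proof}[Proof of Theorem~\ref{thm_curve}]
Identify $\Sigma\setminus\alpha$ with $C\setminus\{p,\bar p\}$. Then
$$
G_{\alpha}/\langle T_{\alpha}\rangle=\PMod(C\setminus\{p,\bar p\}),\qquad H/\langle a\rangle=H_1(C,\{p,\bar p\}),\qquad a^{\perp}/\langle a\rangle=A.
$$
Let $D\subset G_{\alpha}/\langle T_{\alpha}\rangle$ be the subgroup acting trivially on~$A$, and put $B=\pi_1\Conf(C)$. The Birman exact sequence \cite[Section~9.1]{FaMa12} restricts to an extension
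\begin{equation}\label{eq_Birman}
1\longrightarrow B\longrightarrow D\longrightarrow\I_2\longrightarrow1.
\end{equation}
Let $e\in H_1(C,\{p,\bar p\})$ be the class of an arc from~$\bar p$ to~$p$. The formula $\rho(f)=f(e)-e$ defines a homomorphism $\rho\colon D\to A$. The only elements of~$\Sp(H)$ that fix~$a$ and act trivially on~$H/\langle a\rangle$ are the powers of~$t_a$. Hence $\I_{\alpha}$ maps isomorphically onto~$\ker\rho$. On a braid with strands $\sigma$ and~$\bar\sigma$, the value of~$\rho$ is $[\sigma]-[\bar\sigma]$, up to a global sign. In particular, $\rho(B)=A$.

The element~$t_{a,v}$ is trivial on~$a^{\perp}/\langle a\rangle$, so it acts on $H_2(\I_{\alpha})=H_2(D;\Z[A])$ as an element of~$A$. By Lemma~\ref{lem_supp}(2), it is enough to show that $H_2(D;O)=0$, where $O=\Z[A]_{\fp}$ and $\chi_{\fp}$ has infinite image.

The space $\Conf(C)$ is aspherical and homotopy equivalent to a finite complex. By the description of~$\rho|_B$, the $B$-module $F=F_{\fp}$ corresponds to a local system $\CL\boxtimes\CL^{-1}$, where $\CL$ has monodromy~$\chi_{\fp}^{\pm1}$. By Proposition~\ref{propos_conf} and Lemma~\ref{lem_Nakayama}, we have $H_0(B;O)=H_1(B;O)=0$. The Hochschild--Serre spectral sequence of~\eqref{eq_Birman} then gives $H_2(D;O)=H_2(B;O)_{\I_2}$. Again by Lemma~\ref{lem_Nakayama}, this $O$-module is finitely generated, and
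$$
H_2(D;O)\otimes_OF=H_2(B;F)_{\I_2}=V(C)_{\I_2}.
$$
Here the action of~$\I_2$ on~$V(C)$ is the one from Section~\ref{section_conf}. To see this, represent an element of~$\I_2$ by a diffeomorphism that is the identity on a disc containing~$p$ and~$\bar p$. It lies in~$\ker\rho$, and its canonical lift to $\CL\boxtimes\CL^{-1}$ is the identity over the base point~$(p,\bar p)$. Proposition~\ref{propos_coinv} and Nakayama's lemma now give $H_2(D;O)=0$.
\end{proof}

We prove Proposition~\ref{propos_coinv} by working in four-punctured spheres inside~$C$. Let $c\in A$ be a primitive class such that $\chi(c)$ has infinite order. Choose~$b$ so that $c,b$ is a basis of an isotropic direct summand of~$A$, and put
$$
b_1=b+nc,\qquad b_2=c-b_1,\qquad c'=b_1-b_2=2b+(2n-1)c.
$$
Each of $\chi(b_1)$, $\chi(b_2)$, $\chi(c')$ has finite order for at most one~$n$. We fix~$n$ so that all three have infinite order.

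Represent $b_1$ and~$b_2$ by disjoint curves, and let $S\subset C$ be their complement. This is a four-punctured sphere, and the loops around the punctures have classes $\pm b_1$, $\pm b_2$. Choose curves $\gamma,\gamma'\subset S$ that meet in two points and have classes $c=b_1+b_2$ and $c'=b_1-b_2$. Proposition~\ref{propos_conf} applies to~$S$, to the two components $R_1$, $R_2$ of~$S\setminus\gamma$, and to the two components $R_1'$, $R_2'$ of~$S\setminus\gamma'$. The Mayer--Vietoris sequence gives
$$
W(C)=W(S)=W(R_1)\oplus W(R_2)=W(R_1')\oplus W(R_2').
$$
We denote this two-dimensional space by~$W$.

The group $\Pi=\langle T_{\gamma},T_{\gamma'}\rangle$ of mapping classes of~$S$ is trivial on~$H_1(S)$, so it acts on the sequence~\eqref{eq_Gysin} for~$S$. Since $c\cdot c'=0$, its commutator subgroup~$\Pi'$ is trivial on~$H_1(C)$ as well. Thus $\Pi'$ acts through~$\I_2$ on the sequence~\eqref{eq_Gysin} for~$C$. The inclusion $S\subset C$ induces a $\Pi'$-equivariant map between the two sequences, which is the identity on~$\fsl(W)$.

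\begin{lem}\label{lem_sl}
There is no nonzero $\Pi'$-invariant linear functional on~$\fsl(W)$.
\end{lem}

\begin{proof}
Lift~$T_{\gamma}$ to~$\CL$ so that it is the identity on one side of the twisting annulus. On the other side it is multiplication by~$\chi(c)^{\pm1}$. As $\chi(c)^2\ne1$, the only lines of~$W$ preserved by~$T_{\gamma}^2$ are $W(R_1)$ and~$W(R_2)$. Likewise, $T_{\gamma'}^2$ preserves only $W(R_1')$ and~$W(R_2')$. For any $i$ and~$j$, the intersection $R_i\cap R_j'$ is a once-punctured disc, which has zero homology with coefficients in~$\CL$, and the inclusion $R_i\cup R_j'\subset S$ is a homotopy equivalence. Hence $W=W(R_i)\oplus W(R_j')$. So $T_{\gamma}^2$ and~$T_{\gamma'}^2$ preserve no common line.

Suppose that the space of $\Pi'$-invariant functionals is nonzero. The abelian group $\Pi/\Pi'$ has a common eigenvector in it. In any characteristic, the trace form identifies $\fsl(W)^*$ with the quotient of~$\End W$ by the scalars. We obtain a non-scalar $X\in\End W$ such that $gXg^{-1}\in F^{\times}X+F\cdot\mathrm{id}$ for all $g\in\Pi$. Then $\Pi$ permutes the eigenlines of~$X$, of which there are one or two. Each of them is preserved by both $T_{\gamma}^2$ and~$T_{\gamma'}^2$, a contradiction.
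\end{proof}

\begin{lem}\label{lem_tube}
The class $\tau([\gamma])$ lies in $(T_{\gamma}-1)V(S)$.
\end{lem}

\begin{proof}
Shrink $R_1$ and~$R_2$ so that they miss the twisting annulus of~$T_{\gamma}$. Choose a path~$\lambda$ from a point of~$R_1$ to a point of~$R_2$ that crosses~$\gamma$ once, and regard it as a path in the diagonal. Near the diagonal the local system is trivial. The small circles around the diagonal over the points of~$\lambda$ sweep out a $2$-chain~$Y$ in~$\Conf(S)$ with $\partial Y=\mu_2-\mu_1$, where $\mu_i$ is a circle in~$\Conf(R_i)$. By Proposition~\ref{propos_conf}, we have $\mu_i=\partial Y_i$ for a $2$-chain~$Y_i$ in~$\Conf(R_i)$ with coefficients in $\CL\boxtimes\CL^{-1}$. Thus $Z=Y_1+Y-Y_2$ is a cycle.

The canonical lift of~$T_{\gamma}$ is the identity over~$R_i\times R_i$, because the scalars in the two factors cancel. So it fixes $Y_1$ and~$Y_2$, and $T_{\gamma}Z-Z=T_{\gamma}Y-Y$. This is the tube over the $1$-cycle $T_{\gamma}\lambda-\lambda$, whose class is~$\pm[\gamma]$.
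\end{proof}

\begin{proof}[Proof of Proposition~\ref{propos_coinv}]
We show that every $\I_2$-invariant functional~$\varphi$ on~$V(C)$ is zero. Take $c$ and~$S$ as above, and let $\psi$ be the pullback of~$\varphi$ to~$V(S)$. It is $\Pi'$-invariant. Since $\Pi'$ is normal in~$\Pi$, the functional $\psi\circ(T_{\gamma}-1)$ is $\Pi'$-invariant too. It vanishes on the image of~$\tau$, because $T_{\gamma}$ is trivial on~$H_1(S;F)$. By~\eqref{eq_Gysin} and Lemma~\ref{lem_sl}, it is zero. Lemma~\ref{lem_tube} now shows that $\varphi(\tau(c))=0$.

This holds for every primitive~$c$ such that $\chi(c)$ has infinite order. These classes include a basis of~$A$: take any basis $e_1,\ldots,e_4$, numbered so that $\chi(e_1)$ has infinite order, and replace~$e_i$ by $e_i+e_1$ whenever $\chi(e_i)$ has finite order. Hence $\varphi\circ\tau=0$. So $\varphi$ descends to a $\Pi'$-invariant functional on~$\fsl(W)$, which vanishes by Lemma~\ref{lem_sl}.
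\end{proof}

\section{Complex of cycles}\label{section_cycles}

Fix a primitive class $x\in H$. For an oriented multicurve $M=\gamma_1\cup\cdots\cup\gamma_k$ on~$\Sigma$, let $P_M$ be the set of formal sums $\sum n_i\gamma_i$ with real $n_i\ge0$ and $\sum n_i[\gamma_i]=x$. Let $\CM$ consist of those~$M$ for which $P_M$ is compact and contains a point with all $n_i>0$. Compactness implies that no nonempty submulticurve of $M\in\CM$ is null-homologous. In particular, $M$ has no separating components. We also have $x\in\langle M\rangle$.

\begin{propos}[Bestvina--Bux--Margalit~\cite{BBM10}; see also {\cite[Section~2]{HaMa12}}]\label{propos_BBM}
The polytopes~$P_M$, $M\in\CM$, are the cells of a contractible CW complex~$\CB$. The dimension of~$P_M$ is one less than the number of components of\/~$\Sigma\setminus M$.
\end{propos}

The group $\kappa^{-1}(\Gamma_x)$ acts on~$\CB$. An element of~$\I$ that preserves $M\in\CM$ preserves each of its components~\cite[Corollary~1.8]{Iva92}. So the stabilizer of~$P_M$ in~$\I$ is~$\I_M$, and it fixes~$P_M$ pointwise. Let $\CM_p\subset\CM$ index the $p$-cells. By~\cite[Section~VII.7]{Bro82}, there is a spectral sequence
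$$
E^1_{p,q}=\bigoplus_{M\in\CM_p/\I}H_q(\I_M)\ \Longrightarrow\ H_{p+q}(\I),
$$
in which $d^1$ is induced by the cellular boundary and the inclusions of stabilizers. By naturality, it consists of $\Gamma_x$-modules: an element~$\kappa(f)$ takes the summand of~$M$ to the summand of~$f(M)$, and for $f\in G_M$ it acts on the summand~$H_q(\I_M)$ by conjugation. We obtain a $\Gamma_x$-invariant filtration
\begin{equation}\label{eq_filtration}
\CF_0\subseteq\CF_1\subseteq\bH,\qquad \CF_1/\CF_0=E^{\infty}_{1,1},\qquad \bH/\CF_1=E^{\infty}_{2,0},
\end{equation}
where $\CF_0$ is the sum of the images of the groups~$H_2(\I_M)$ with $M\in\CM_0$. Vertices and $2$-cells are treated in this section, and edges in the next one.

\begin{propos}\label{propos_vertices}
We have $(\CF_0)_{(x)}=0$.
\end{propos}

\begin{proof}
Let $M=\alpha_1\cup\cdots\cup\alpha_k\in\CM_0$. The classes $a_i=[\alpha_i]$ form a basis of~$\langle M\rangle$. Let $m\in\bH$ come from~$H_2(\I_M)$. The twists~$T_{\alpha_i}$ centralize~$\I_M$, so $t_{a_i}m=m$. Moreover, $m$ comes from~$H_2(\I_{\alpha_i})$ for each~$i$. By Theorem~\ref{thm_curve}, it is killed by a member of~$\Phi_g$ for each $g=t_{a_i,a_j}$. By~\eqref{eq_quadratic} and the remark preceding the proof of Theorem~\ref{thm_qu}, it is killed by a member of~$\Phi_{t_x}$.
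\end{proof}

\begin{lem}\label{lem_pants}
Let $M$ be a multicurve without separating components, and suppose that a component of\/~$\Sigma\setminus M$ is a pair of pants. Its boundary classes span an isotropic direct summand~$I$ of rank~$2$, and the transvections along them generate~$U_I$. If $M\in\CM$ and $\langle M\rangle$ has rank~$2$, then $t_x$ acts trivially on the summands~$H_q(\I_M)$.
\end{lem}

\begin{proof}
The three boundary classes $c_1,c_2,c_3$ are primitive and have sum zero, so their span cannot have rank~$1$. Thus $c_1,c_2$ is a basis of~$I$, and $t_{c_1}$, $t_{c_2}$, $t_{c_3}=t_{c_1+c_2}$ generate~$U_I$. Under the last hypothesis, $x\in\langle M\rangle=I$. So $t_x$ is induced by a product of twists about components of~$M$, which is central in~$G_M$.
\end{proof}

\begin{propos}\label{propos_2cells}
The module $(E^1_{2,0})_{(x)}$ is admissible.
\end{propos}

\begin{proof}
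Let $M\in\CM_2$. The three components of~$\Sigma\setminus M$ have negative Euler characteristics with sum~$-4$, hence equal to $-1$, $-1$, $-2$. The first two are pairs of pants, since the boundary of a one-holed torus is separating. By Lemma~\ref{lem_pants}, the rank of~$\langle M\rangle$ is $2$ or~$3$, and the summands for which it is~$2$ disappear after localization. For a Lagrangian~$L$, let $E_L$ be the sum of the summands $H_0(\I_M)=\Z$ with $\langle M\rangle=L$. It remains to check conditions~(i) and~(ii) for~$E_L$. Both will follow once we show that the generator corresponding to~$M$ is fixed by a subgroup of~$U_L\cong\Z^6$ that has rank at least~$5$ and contains the transvections along a basis of~$L$.

The multicurve~$M$ contains three curves whose union does not separate~$\Sigma$. They give the required basis, and they show that the third component of~$\Sigma\setminus M$ is a four-punctured sphere. If $c_1,c_2,c_3$ are three of its boundary classes, then it contains curves of classes $c_1+c_2$, $c_1+c_3$, and~$c_2+c_3$, which cannot all be zero. So $M$ extends to a pants decomposition without separating curves. The twists about its components lie in~$G_M$, and hence fix our generator. The boundary classes of the four pairs of pants together span~$L$. Therefore two of them give distinct summands $I,I'\subset L$ in Lemma~\ref{lem_pants}. The group $U_IU_{I'}$ fixes the generator and has rank $3+3-1=5$.
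\end{proof}

\section{End of the proof of Theorem~\ref{thm_adm}}\label{section_end}

For $M\in\CM_1$, let $k(M)$ be the number of components of~$M$ that are adjacent to both components of~$\Sigma\setminus M$. We have $k(M)\ge2$. These curves cut~$\Sigma$ into two pieces whose genera add up to $4-k(M)$. The remaining components of~$M$ do not separate the pieces. So a piece of genus~$0$ contains none of them, and a piece of genus~$1$ contains at most one.

Let $\CE\subseteq E^1_{1,1}$ be the sum of the summands with $k(M)\ge3$. It is a $\Gamma_x$-submodule. The other summands can be discarded by the following argument from~\cite{Gai26b}.

\begin{lem}\label{lem_BP}
We have $E^1_{1,1}=\CE+d^1E^1_{2,1}$. Consequently, $E^{\infty}_{1,1}$ is a subquotient of\/~$\CE$.
\end{lem}

\begin{proof}
Let $k(M)=2$. Then two components $\gamma,\gamma'$ of~$M$ cut~$\Sigma$ into two-holed tori $S_1$ and~$S_2$. Since $\gamma\cup\gamma'$ is not null-homologous, $\gamma$ and~$\gamma'$ have the same class~$c$.

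Any $h\in\I_M$ can be written as $h_1h_2$, where $h_i\in G_M$ is supported in~$S_i$. Both factors act trivially on the images of $H_1(S_1)$ and~$H_1(S_2)$ in~$H$, which span~$c^{\perp}$. Hence $\kappa(h_1)=\kappa(h_2)^{-1}$ is a power of~$t_c$. After moving a power of~$T_{\gamma}$ from one factor to the other, we have $h_1,h_2\in\I_M$. By symmetry, it is enough to consider the class of an element $h\in\I_M$ supported in~$S_2$.

Let $\varepsilon_1$ be the component of~$M$ in the interior of~$S_1$. If there is none, let $\varepsilon_1$ be any oriented curve in~$S_1$ that does not separate it. In the four-holed sphere $S_1\setminus\varepsilon_1$, choose an oriented curve~$\varepsilon_2$ of class $c-[\varepsilon_1]$, and put $K=M\cup\varepsilon_1\cup\varepsilon_2$. The linear relations among the classes of the components of~$K$ come from the components of~$\Sigma\setminus K$, so they all follow from $[\gamma]=[\gamma']=[\varepsilon_1]+[\varepsilon_2]$. Hence $P_K$ consists of the points
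$$
\xi+s\gamma+s'\gamma'+s''(\varepsilon_1+\varepsilon_2),\qquad s,s',s''\ge0,\quad s+s'+s''=n,
$$
for a fixed $n>0$ and a fixed sum~$\xi$ supported in $M\setminus(\gamma\cup\gamma')$. Thus $K\in\CM_2$, and $P_K$ is a triangle whose sides correspond to $M$, $K\setminus\gamma$, and~$K\setminus\gamma'$. The last two multicurves have $k=3$. As $h\in\I_K$, we can apply~$d^1$ to the class of~$h$ in~$H_1(\I_K)$. Up to sign, the result is the class of~$h$ in~$H_1(\I_M)$ plus an element of~$\CE$.
\end{proof}

\begin{propos}\label{propos_edges}
The module~$\CE_{(x)}$ is admissible.
\end{propos}

\begin{proof}
Let $k(M)\ge3$. If $M$ has three components, then it bounds a pair of pants, and its summand disappears after localization by Lemma~\ref{lem_pants}. Otherwise $M$ has four components, and $L=\langle M\rangle$ is a Lagrangian. We group these summands according to~$L$.

Let $\CT\subset G_M$ be generated by the twists about the four components. Put $G=G_M/\CT$ and $A=U_L/\kappa(\CT)$. Since $G_M$ fixes~$L$ pointwise, $\kappa$ induces a homomorphism $\rho\colon G\to A$. In both cases below, $A\cong\Z^2$ and $\rho$ is onto. Comparing ranks, we see that $\kappa$ is injective on~$\CT$, so that $\ker\rho\cong\I_M$. Thus the summand $H_1(\I_M)=H_1(G;\Z[A])$ is $U_L$-invariant, and $U_L$ acts on it through~$A$. This gives condition~(ii). For condition~(i), we must show that no injective homomorphism $\chi=\chi_{\fp}\colon A\to F^{\times}$ is a character of this summand. By Lemma~\ref{lem_Nakayama}, it suffices to prove that $H_0(G;F)=H_1(G;F)=0$ for such~$\chi$.
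\smallskip

\textsl{Case 1: $k(M)=4$.} The components of~$\Sigma\setminus M$ are two four-punctured spheres, so $G$ is a product of two free groups of rank~$2$. Up to sign, the components of~$M$ have classes $a_1$, $a_2$, $a_3$, and $a_1+a_2+a_3$, for a basis $a_1,a_2,a_3$ of~$L$. By~\eqref{eq_quadratic}, the group~$A$ is generated by the three elements~$t_{a_i,a_j}$, $i<j$, subject only to the relation that their product is~$1$. Both spheres contain curves of all classes $a_i+a_j$, so both free factors map onto~$A$. Hence each factor has $H_0(\,\cdot\,;F)=0$, and the K\"unneth formula gives the required vanishing.
\smallskip

\textsl{Case 2: $k(M)=3$.} The components of~$\Sigma\setminus M$ are a pair of pants and a five-punctured sphere. The loops around the five punctures have classes $c_1,c_2,c_3,a,-a$, where $c_1+c_2+c_3=0$ and $c_1,c_2,a$ is a basis of~$L$. The group~$A$ is generated by the elements $u_i=t_{c_i,a}$, subject only to the relation $u_1u_2u_3=1$. In particular, $\chi(u_i)\ne1$.

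Fill in the last two punctures by points $p$ and~$\bar p$. We get a three-punctured sphere~$R$, and the Birman exact sequence gives $G=\pi_1\Conf(R)$. The abelianization of~$G$ is generated by the loops in which $p$ goes round the $i$th puncture, $\bar p$ goes round the $i$th puncture, or $p$ goes round~$\bar p$. They correspond to twists about curves of classes $c_i+a$, $c_i-a$, and~$0$, so $\rho$ takes them to $u_i$, $u_i^{-1}$, and~$1$. Hence $\rho$ is onto, and the $G$-module~$F$ corresponds to $\CL\boxtimes\CL^{-1}$, where $\CL$ has monodromy~$\chi(u_i)$ around the $i$th puncture of~$R$. The required vanishing is given by Proposition~\ref{propos_conf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_adm}]
Localize the filtration~\eqref{eq_filtration}, and put $\bH'=(\CF_1)_{(x)}$. By Proposition~\ref{propos_vertices},
$$
\bH'=(E^{\infty}_{1,1})_{(x)},\qquad \bH_{(x)}/\bH'=(E^{\infty}_{2,0})_{(x)}.
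$$
Here $E^{\infty}_{1,1}$ is a subquotient of~$\CE$ by Lemma~\ref{lem_BP}, and $E^{\infty}_{2,0}$ is a subquotient of~$E^1_{2,0}$. Both localizations are admissible by Propositions~\ref{propos_edges}, \ref{propos_2cells}, and~\ref{propos_subquot}.
\end{proof}

By Section~\ref{section_main}, Theorems~\ref{thm_qu} and~\ref{thm_main} are now proved as well.

\end{document}
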